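\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Lbr}{\mathbf{L}^{\mathrm{br}}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FSbr}{\mathbf{FS}^{\mathrm{br}}}
\newcommand{\oW}{\overline{W}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title{A short proof of coherence for\\ braided and symmetric pseudomonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Verdon's coherence theorem, which identifies the monoidal bicategories generated by naked, braided and symmetric pseudomonoids. Each of these bicategories is shown to act, faithfully on 2-cells, on an ordinary monoidal category built from its own 1-cells. No rewriting of 2-cells is needed. It is also shown that, in one of the six cases, the combinatorial bicategory cannot be strict as originally stated; that case is proven in corrected form.
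\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Braided and symmetric pseudomonoids.}
The definition of a monoidal category makes sense inside any monoidal bicategory, where it becomes the definition of a pseudomonoid~\cite{DS97}. Both the pseudomonoid and the bicategory around it come in three \emph{kinds}: naked (that is, without a braiding), braided and symmetric. The pseudomonoid can be no more commutative than its surroundings, which leaves six combinations. For each of them, Verdon~\cite{Verdon} identified the Gray monoid $\cG$ generated by the pseudomonoid with the combinatorial bicategory in Table~\ref{tbl:results}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
{\bf Gray monoid} & \multicolumn{3}{c|}{{\bf Pseudomonoid}}\\
 & Naked & Braided & Symmetric\\
\hline
Naked & $\mathbf{\Delta}$ & -- & --\\
Braided & $\mathbf{B\Delta}$ & $\mathbf{B\Delta}/{\sim}$ & --\\
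Symmetric & $\mathbf{S\Delta}$ & $\FSbr$ & $\FS$\\
\hline
\end{tabular}
\caption{The six cases. The 2-cells of $\FSbr$ are tuples of pure braids. The other five entries have identity 2-cells only.}
\label{tbl:results}
\end{table}

\paragraph{Our approach to coherence.}
The proof in~\cite{Verdon} is an algorithm that brings a loop of 2-cells into normal form. It clears the output string of each node, removes unitors, fixes the positions of trees and then checks the braid relations, with a case analysis at every stage and several derivations carried out in a proof assistant.

We show instead that \emph{two parallel 2-cells of $\cG$ are equal as soon as they are equal in every monoidal category of the relevant kind} (Theorem~\ref{thm:complete}). The argument is the same in all six cases. It never looks at the pentagon, triangle or hexagon equalities of the pseudomonoid, and uses only the fact that each generator and each equality has a single output.

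\paragraph{Our results.}
We prove the five locally discrete cases exactly as stated in~\cite{Verdon}. In the sixth case we prove that Verdon's map is a symmetric monoidal biequivalence, with his objects and hom-categories, but one correction is necessary. The bicategory $\FSbr$ is described in~\cite{Verdon} as strict, and with a strict composition the statement is false (Proposition~\ref{prop:nostrict}). We supply the missing constraint 2-cells, and also give a biequivalent 2-category which is strict.

\paragraph{Our techniques.}
We form a category $V$ whose objects are the 1-cells of $\cG$ with one output, and use a gluing construction to let $\cG$ act on it. Acting on identity 1-cells recovers a 2-cell, as in the Yoneda lemma.

We take two results from the literature, both of which are also assumed in~\cite{Verdon}: coherence for Gray monoids with \emph{no} generating 1-cells or 2-cells, and the description of the theories of ordinary monoids. We also use the classical coherence theorem for monoidal categories. Since that theorem is a corollary in~\cite{Verdon}, we recall its short independent proof.

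\subsection{Related work}

\paragraph{Coherence for pseudomonoids.}
The case with no braiding is due to Lack~\cite{Lack}, and Forest and Mimram~\cite{FM} reproved it by rewriting. The work closest in spirit to ours is Houston's calculus of components~\cite[Chapter 5]{Houston}, which transfers arguments from monoidal categories to pseudomonoids and to other structures in a monoidal bicategory. Houston also indicates a braided extension. The idea of such a transfer is his; Theorem~\ref{thm:complete} establishes it for the naked, braided and symmetric Gray monoids needed here. Stenzel~\cite{StenzelA,StenzelB} has recently compared monoidal bicategories with $E_k$-algebras, leaving the corresponding comparison for braided pseudomonoids open. We know of no earlier proof of the full table besides~\cite{Verdon}.

\paragraph{Gluing.}
It is a standard method in categorical logic to study a free structure by mapping it into a comma construction~\cite{LS}. Saville~\cite{Saville} developed a bicategorical version to prove coherence for cartesian closed bicategories. Our category $V$ is a variant of the familiar monoidal slice over a monoid. The 2-category $\Lbr$ below comes from the well-known operad for braided strict monoidal categories; see~\cite[Section 5]{SS}.

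\subsection{Outline of the paper}

Section~\ref{sec:background} fixes notation and states the results we use. Section~\ref{sec:coherence} defines the combinatorial bicategories and the maps out of them, and states the theorem. Section~\ref{sec:complete} contains the main argument. Section~\ref{sec:proof} deduces the theorem. Appendix~\ref{app:strict} shows that the correction to $\FSbr$ cannot be avoided.

\section{Background}\label{sec:background}

We write composition of 1-cells, whiskering and horizontal composition by $\circ$ or by juxtaposition, and composition inside a hom-category by a dot.

\subsection{Braided and symmetric Gray monoids}

We use the definitions of~\cite[Sections 2.2--2.3]{Verdon}, which follow~\cite{DS97,Crans}, in algebraic notation. A \emph{Gray monoid} is a 2-category with a strictly associative and unital pseudofunctor $\otimes$ which preserves identities strictly, and whose compositor (the \emph{interchanger})
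\[
\chi\colon (f'\otimes g')\circ(f\otimes g)\To f'f\otimes g'g
\]
is an identity whenever $f'$ or $g$ is. A \emph{braided} Gray monoid also has pseudonatural transformations $R^{\pm}_{A,B}\colon A\otimes B\to B\otimes A$, with pseudonaturality 2-cells (the \emph{pullthroughs})
\[
R^{\pm}_{f,g}\colon R^{\pm}\circ(f\otimes g)\To(g\otimes f)\circ R^{\pm},
\]
and invertible modifications $\id\To R^{\mp}R^{\pm}$. We write $R$ for $R^+$. A \emph{symmetric} Gray monoid has a further invertible modification $RR\To\id$. All these cells are called \emph{structural}.

The remaining axioms are equations between pseudonatural transformations, such as triviality of the hexagonators, or between 2-cells, all built from these data. Their precise form will not matter. A strict symmetric monoidal 2-category is a Gray monoid of every kind, with identities as its structural 2-cells. A \emph{strict map} preserves all the data on the nose.

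\subsection{Coherence for braided and symmetric Gray monoids}

Let $\cB$ be the free Gray monoid of a given kind on one object. Its objects are natural numbers, its 1-cells are equivalences, and its 2-cells are invertible. In the naked case it has identity cells only.

\begin{theorem}[{Gurski~\cite[Theorem 25]{Gurski}; Gurski--Osorno~\cite[Theorem 1.23]{GO}}]\label{thm:gurski}
Parallel 2-cells of $\cB$ are equal. Two 1-cells are isomorphic exactly when they determine the same braid, in the braided case, or the same permutation, in the symmetric case.\footnote{This is the semistrict form in which \cite{Verdon} also quotes these results. The cited papers treat the free weak bicategory $\cB'$, which maps strictly onto $\cB$. Once associativity and unit 1-cells are inserted, each structural 2-cell of $\cB$ lifts to $\cB'$, and each equation between 1-cells lifts to a constraint 2-cell lying over an identity. So every loop in $\cB$ is the image of a loop in $\cB'$.}
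\end{theorem}

\subsection{Computads for pseudomonoids and their models}

A \emph{computad} lists generating cells and equalities of 2-cells. The Gray monoid $\cG$ it generates has the usual universal property: a strict map out of $\cG$ is a choice of images for the generators which satisfies the equalities. Our computads have one generating 0-cell, so the objects of $\cG$ are natural numbers.

\begin{definition}
The \emph{naked pseudomonoid computad} has 1-cells $m\colon2\to1$ and $u\colon0\to1$, and invertible 2-cells
\[
\alpha\colon m(m\otimes\id)\To m(\id\otimes m),\qquad
\lambda\colon m(u\otimes\id)\To\id,\qquad
\rho\colon m(\id\otimes u)\To\id,
\]
subject to the pentagon and triangle equalities. The \emph{braided} computad adds an invertible \emph{commutator} $c\colon mR\To m$ and the two hexagon equalities. The \emph{symmetric} computad also equates $c\cdot cR$ with the whiskered structural 2-cell $mRR\To m$.
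\end{definition}

\begin{definition}
A computad is \emph{operadic} if it has one generating 0-cell, its generating 2-cells are invertible, and each generating 1-cell, generating 2-cell and equality lies in a hom-category of the form $\cG(k,1)$.
\end{definition}

The three pseudomonoid computads are operadic.

For a category $V$, let $\End(V)$ be the strict symmetric monoidal 2-category whose objects are natural numbers and whose hom-categories are the functor categories $[V^k,V^n]$. A \emph{model} of $\cG$ is a category $V$ with a strict map $E_V\colon\cG\to\End(V)$ which is the identity on objects. The models of a pseudomonoid computad are the monoidal categories of the same kind; we take the braiding $y\otimes x\to x\otimes y$ to be $c_{x,y}$. If a functor $h\colon V\to V'$ preserves this structure strictly, then for every 2-cell $\phi$ in $\cG(k,n)$ and every $x\in V^k$ we have
\begin{equation}\label{eq:models}
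h\big((E_V\phi)_x\big)=(E_{V'}\phi)_{hx}.
\end{equation}
Indeed, $h$ commutes with the generating and structural cells, and hence with their composites and tensor products.

\subsection{Coherence for monoidal categories}

Let $W_k$ be the free monoidal category of a given kind on the letters $1,\dots,k$. Let $\oW_k$ be the strict monoidal category of lists of these letters. Its morphisms are identities, braids or permutations, according to the kind, and each string must join equal letters.

\begin{theorem}[Mac Lane~\cite{ML63}; Joyal--Street~\cite{JS}]\label{thm:classical}
The category $\oW_k$ is the free strict monoidal category of its kind on $k$ objects. The strict monoidal functor $W_k\to\oW_k$ which erases brackets and units is faithful.
\end{theorem}

\begin{proof}[Proof (recalled from~\cite{JS})]
Choose $k$ objects in a braided strict monoidal category. The crossings of adjacent factors satisfy Artin's relations: distant crossings commute since $\otimes$ is a functor, and the Yang--Baxter relation is a hexagon together with naturality. In the symmetric case they also square to the identity. So they define a functor out of $\oW_k$, which preserves all braidings by the hexagons. This proves freeness, which is clear in the naked case.

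The functor $x\mapsto x\otimes-$ is a strong monoidal, fully faithful functor from $W_k$ to the strict monoidal category of endofunctors $G$ equipped with coherent isomorphisms $Gx\otimes y\cong G(x\otimes y)$. Thus there is a monoidal equivalence $W_k\to W'$ with $W'$ strict, along which any braiding transfers. The images of the letters also give a composite $W_k\to\oW_k\to W'$. The two functors are isomorphic: the isomorphism is defined by recursion on words, and its naturality for the generating morphisms is given by the axioms of a (braided) monoidal functor. Hence $W_k\to\oW_k$ is faithful.
\end{proof}

\subsection{Theories of monoids}

Let $\Gamma_k$ be the trivial group, the braid group $B_k$ or the symmetric group $S_k$, according to the kind of the ambient category. Let $m^p\colon p\to1$ be the left-bracketed \emph{tree} of multiplications, with $m^0=u$ and $m^1=\id$. For a monotone function $f\colon\{1,\dots,k\}\to\{1,\dots,n\}$ with fibres of sizes $p_1,\dots,p_n$, put $\tilde f=m^{p_1}\otimes\dots\otimes m^{p_n}$.

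\begin{theorem}[\cite{DS03,Lavers,Pirashvili,Davydov}]\label{thm:monoids}
In the free naked, braided or symmetric strict monoidal category on a monoid, every morphism $k\to n$ is $\tilde f\circ\sigma$ for a unique monotone $f$ and a unique $\sigma\in\Gamma_k$. For a commutative monoid the same holds, except that $\sigma$ is determined exactly up to postcomposition with $\prod_i\Gamma_{p_i}$.
\end{theorem}

The three categories for monoids are called $\mathbf{\Delta}$, $\mathbf{B\Delta}$ and $\mathbf{S\Delta}$. The two for commutative monoids are $\mathbf{B\Delta}/{\sim}$ and the category $\FS$ of all functions between the sets $\{1,\dots,n\}$.

Let $\pi_0\cG$ be the category obtained from $\cG$ by identifying isomorphic 1-cells. Strict maps from $\cG$ to a locally discrete Gray monoid factor uniquely through $\pi_0\cG$, and for a pseudomonoid computad such maps are just (commutative) monoids. So $\pi_0\cG$ is the corresponding category of Theorem~\ref{thm:monoids}.

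\section{Coherence for braided and symmetric pseudomonoids}\label{sec:coherence}

\subsection{Combinatorial bicategories}

Five entries of Table~\ref{tbl:results} are the categories just described, with identity 2-cells. The sixth is obtained from the following 2-category of lists.

\begin{definition}
Fix a kind of pseudomonoid. The objects of $\bL$ are natural numbers, and $\bL(k,n)$ is the full subcategory of $(\oW_k)^n$ on those $n$-tuples of lists which together contain each letter exactly once. In the braided case we write $\Lbr$.
\end{definition}

By freeness, tuples are strict structure-preserving functors $\oW_n\to\oW_k$, and their morphisms are monoidal natural transformations. Composing these makes $\bL$ a 2-category. Concretely, one substitutes lists for letters and braids for strings. Placing tuples side by side and renumbering the letters makes $\bL$ strict symmetric monoidal.

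A 1-cell of $\bL$ is a function with a linear order on each fibre, or equivalently a permutation followed by a monotone function. So the underlying category of $\bL$ is $\mathbf{S\Delta}$. In $\Lbr$, two 1-cells are isomorphic exactly when their functions agree, and the automorphism group of a 1-cell is the product $\prod_i PB_{p_i}$ of the pure braid groups of its fibres.

\begin{definition}\label{def:fsbr}
Choose an ordering of the fibres of every function. The hom-category $\FSbr(k,n)$ is the full subcategory of $\Lbr(k,n)$ on the chosen 1-cells. Thus its objects are functions, and its morphisms are the automorphisms $\prod_i PB_{p_i}$, as in~\cite{Verdon}.

For each 1-cell $w$ of $\Lbr$ pick an isomorphism $\kappa_w$ to the chosen 1-cell with the same function, taking the identity when $w$ is itself chosen. Cells of $\FSbr$ are composed and tensored in $\Lbr$, and then carried back along $\kappa$. Identity and symmetry 1-cells are those of $\Lbr$. Each constraint 2-cell, including the associator for composition, is the corresponding identity of $\Lbr$ conjugated by the $\kappa$'s used to form its source and target.
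\end{definition}

This is the usual transport of structure to a skeleton. In each axiom the intermediate $\kappa$'s cancel, leaving the same axiom in $\Lbr$. So $\FSbr$ is a symmetric monoidal bicategory, and the inclusion $\FSbr\to\Lbr$, with constraints given by $\kappa$, is a symmetric monoidal biequivalence.

\subsection{Biequivalences}

Let $\mathbf K$ be an entry of Table~\ref{tbl:results}, and $\cG$ the corresponding Gray monoid. The following are the maps of~\cite[Section 3.2]{Verdon}.

\begin{definition}\label{def:F}
The map $F\colon\mathbf K\to\cG$ is the identity on objects. It sends the 1-cell represented by $(\sigma,f)$ to $\tilde f\circ\tilde\sigma$, where $\tilde\sigma$ is a word in the crossings which spells a chosen representative $\sigma$. Any choices will do; for $\FSbr$ we use the same representatives as in Definition~\ref{def:fsbr}. Identity 2-cells go to identities.

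A 2-cell $(\sigma_1,\dots,\sigma_n)$ of $\FSbr$ goes to the following loop. For each $i$ in turn, a structural 2-cell inserts the pure braid $\sigma_i$ at the inputs of the $i$th tree. Its crossings are then removed one at a time, using $c$ for a positive crossing, $c^{-1}$ and a cancellation for a negative one, and associators to bring the tree into position and back. We read a braid word in the order in which its crossings are removed.
\end{definition}

\subsection{Theorem statement}

A \emph{(braided, symmetric) monoidal biequivalence} is a (braided, symmetric) monoidal homomorphism~\cite{DS97,GO} which is essentially surjective on objects and an equivalence on each hom-category.

\begin{theorem}\label{thm:main}
In all six cases $F\colon\mathbf K\to\cG$ is a monoidal biequivalence, and it is braided or symmetric whenever $\cG$ is.
\end{theorem}

\section{Proof of completeness}\label{sec:complete}

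In this section $\cG$ is the naked, braided or symmetric Gray monoid generated by any operadic computad. We prove that its models detect all equalities of 2-cells.

\begin{theorem}[Completeness]\label{thm:complete}
There are a model $V$ of $\cG$ and an object $e\in V$ such that parallel 2-cells $\phi,\psi$ of $\cG$ are equal whenever $E_V\phi$ and $E_V\psi$ have the same component at $(e,\dots,e)$.
\end{theorem}

\subsection{Squares}

Let $\cB$ be of the same kind as $\cG$. We leave the strict map $\cB\to\cG$ out of the notation.

\begin{definition}
The objects of the 2-category $\cA$ are the 1-cells of $\cG$. A 1-cell from $x\colon p\to k$ to $y\colon q\to n$ is a \emph{square} $a=(b,f,\xi)$, where
\[
b\colon p\to q\ \text{ in }\cB,\qquad f\colon k\to n\ \text{ in }\cG,\qquad \xi\colon fx\To yb\ \text{ in }\cG.
\]
Squares compose by pasting: $(b',f',\xi')\circ(b,f,\xi)=(b'b,\,f'f,\,\xi'b\cdot f'\xi)$. A 2-cell $(b,f,\xi)\To(b',f',\xi')$ between parallel squares is a pair of 2-cells $\tau\colon b\To b'$ in $\cB$ and $\phi\colon f\To f'$ in $\cG$ with
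\begin{equation}\label{eq:cell}
y\tau\cdot\xi=\xi'\cdot\phi x.
\end{equation}
We say that $a$ lies \emph{over} $f$, and $(\tau,\phi)$ over $\phi$.
\end{definition}

\begin{lemma}\label{lem:A}
$\cA$ is a Gray monoid of the same kind as $\cG$, and its projections to $\cB$ and $\cG$ are strict maps.
\end{lemma}

\begin{proof}
The structure shared by $\cB$ and $\cG$ consists of pseudofunctors, pseudonatural transformations and modifications in several variables. Each of these acts on squares.
\begin{itemize}[leftmargin=*]
\item \emph{A pseudofunctor $S$}, preserving identities and with compositor $\chi$, sends $x$ to $Sx$, a square $a$ to $Sa=(Sb,\,Sf,\,\chi^{-1}\cdot S\xi\cdot\chi)$, and $(\tau,\phi)$ to $(S\tau,S\phi)$. The last pair satisfies~\eqref{eq:cell} by naturality of $\chi$. The compositor $Sa'\circ Sa\To S(a'a)$ is the pair $(\chi,\chi)$. By associativity and naturality of $\chi$, both sides of~\eqref{eq:cell} for this pair are $S(\xi'b\cdot f'\xi)$ conjugated by compositors.
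\item \emph{A pseudonatural transformation $\nu\colon S\To S'$} has the square $(\nu_p,\nu_k,\nu_x)\colon Sx\to S'x$ as its component at $x$, and the pair $(\nu_b,\nu_f)$ as its pseudonaturality 2-cell at $a$. Since $\nu$ respects composition, \eqref{eq:cell} for this pair is a conjugate of the naturality equation
$\nu_{yb}\cdot\nu_n(S\xi)=(S'\xi)\nu_p\cdot\nu_{fx}$.
\item \emph{A modification $M$} has the pair $(M_p,M_k)$ as its component at $x$. Here~\eqref{eq:cell} is the modification axiom.
\end{itemize}
This defines all the data on $\cA$. The formulas respect composition of pseudofunctors, and composition and whiskering of transformations, so equations between these are inherited. Equations between 2-cells hold componentwise. Finally, if both components of a 2-cell are identities then $\xi=\xi'$ by~\eqref{eq:cell}, so interchangers are identities when required.
\end{proof}

For parallel squares, write $a\sim_\phi a'$ if some 2-cell $a\To a'$ lies over $\phi$, and $a\sim a'$ if some 2-cell lies over an identity. These relations can be chained, composed and tensored, because 2-cells can. All 2-cells of $\cA$ are invertible, so $\sim$ is a congruence. The interchanger of $\cA$ gives
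\begin{equation}\label{eq:interchange}
(a'\otimes d')(a\otimes d)\sim a'a\otimes d'd\qquad\text{if $a'$ or $d$ lies over an identity.}
\end{equation}

\begin{definition}
The objects of the category $V$ are the 1-cells $x\colon p\to1$ of $\cG$, for all $p$. Its morphisms are the $\sim$-classes of squares over $\id_1$. We put $e=\id_1$.
\end{definition}

For $x\in V^k$ let $Tx=x_1\otimes\dots\otimes x_k$, an object of $\cA$. For a morphism $v$ of $V^k$ let $Tv=v_1\otimes\dots\otimes v_k$, a square over $\id_k$ defined up to $\sim$. By~\eqref{eq:interchange}, $T(v'v)\sim Tv'\circ Tv$.

\begin{lemma}\label{lem:factor}
Let $a\colon x\to y$ and $a'\colon x\to y'$ be squares over $f,f'\colon k\to1$, and let $\phi\colon f\To f'$. There is a unique morphism $v\colon y\to y'$ of $V$ with $va\sim_\phi a'$.
\end{lemma}

\begin{proof}
Write $a=(b,f,\xi)$ and $a'=(b',f',\xi')$. We need a square $v=(d,\id,\zeta)$ and a 2-cell $\tau\colon db\To b'$ of $\cB$ such that
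\[
y'\tau\cdot\zeta b\cdot\xi=\xi'\cdot\phi x.
\]
Since $b$ is an equivalence in $\cB$, some pair $(d,\tau)$ exists. For any such pair the equation determines $\zeta b$, and so has a unique solution $\zeta$, because whiskering by an equivalence is fully faithful.

If $(d',\tau',\zeta')$ is another solution, take $\delta\colon d\To d'$ in $\cB$ with $\tau'\cdot\delta b=\tau$. Then $y'\delta\cdot\zeta$ solves the equation for $(d',\tau')$, and therefore equals $\zeta'$. So $(\delta,\id)$ is a 2-cell between the two squares.
\end{proof}

\subsection{Gluing}

We now pair each cell of $\cG$ with the functors or natural transformations that describe its effect on tuples of objects of $V$.

\begin{definition}
The objects of $\cH$ are natural numbers. A 1-cell $k\to n$ is a triple $(f,U,\theta)$, consisting of a 1-cell $f\colon k\to n$ of $\cG$, a functor $U\colon V^k\to V^n$, and a square $\theta_x\colon Tx\to TUx$ over $f$ for each $x\in V^k$, such that
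\begin{equation}\label{eq:H1}
\theta_y\circ Tv\sim TUv\circ\theta_x\qquad\text{for all }v\colon x\to y\text{ in }V^k.
\end{equation}
A 2-cell $(f,U,\theta)\To(f',U',\theta')$ is a pair of a 2-cell $\phi\colon f\To f'$ and a natural transformation $\Phi\colon U\To U'$ such that
\begin{equation}\label{eq:H2}
T\Phi_x\circ\theta_x\sim_\phi\theta'_x\qquad\text{for all }x\in V^k.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:H}
$\cH$ is a Gray monoid of the same kind as $\cG$, and its projections to $\cG$ and $\End(V)$ are strict maps.
\end{lemma}

\begin{proof}
We define everything componentwise, in $\cG$, $\End(V)$ and $\cA$. For 1-cells $(f,U,\theta)$ and $(g,Y,\eta)$, the composite has squares $\eta_{Ux}\circ\theta_x$ and the tensor product has squares $\theta_x\otimes\eta_{x'}$. Identities have identity squares, and the braidings have squares $R^\pm_{Tx,Tx'}$. The axioms then hold componentwise, so it is enough to check that~\eqref{eq:H1} and~\eqref{eq:H2} are preserved.
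\begin{itemize}[leftmargin=*]
\item \emph{Composites.} For 1-cells, and for vertical and horizontal composites of 2-cells, we have
\begin{align*}
\eta_{Uy}\circ\theta_y\circ Tv&\sim\eta_{Uy}\circ TUv\circ\theta_x\sim TYUv\circ\eta_{Ux}\circ\theta_x,\\
T\Phi'_x\circ T\Phi_x\circ\theta_x&\sim_\phi T\Phi'_x\circ\theta'_x\sim_{\phi'}\theta''_x,\\
T\Psi_{U'x}\circ TY\Phi_x\circ\eta_{Ux}\circ\theta_x&\sim T\Psi_{U'x}\circ\eta_{U'x}\circ T\Phi_x\circ\theta_x\sim_{\psi\circ\phi}\eta'_{U'x}\circ\theta'_x.
\end{align*}
\item \emph{Tensor products.} By~\eqref{eq:interchange}, each condition for a tensor product is the tensor product of the conditions for its factors.
\item \emph{Braidings.} The pullthrough $R^\pm_{Tv,Tv'}$ of $\cA$ lies over $R^\pm_{\id,\id}=\id$, which gives~\eqref{eq:H1}.
\item \emph{Structural 2-cells and their inverses.} Here $\Phi$ is an identity, and~\eqref{eq:H2} is witnessed by the corresponding 2-cell of $\cA$.\qedhere
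\end{itemize}
\end{proof}

\begin{lemma}\label{lem:lift}
The projection $\cH(k,1)\to\cG(k,1)$ is surjective on objects and fully faithful.
\end{lemma}

\begin{proof}
Given $f\colon k\to1$, put $Ux=f\circ Tx$ and $\theta_x=(\id,f,\id)$. By Lemma~\ref{lem:factor} there is a unique $Uv$ satisfying~\eqref{eq:H1}, and uniqueness makes $U$ a functor.

Now take any two 1-cells $(f,U,\theta)$ and $(f',U',\theta')$ in $\cH(k,1)$, and let $\phi\colon f\To f'$. By Lemma~\ref{lem:factor} there is a unique $\Phi_x$ satisfying~\eqref{eq:H2}. For $v\colon x\to y$, both $\Phi_y\circ Uv$ and $U'v\circ\Phi_x$ are solutions $w$ of $w\circ\theta_x\sim_\phi\theta'_y\circ Tv$. They are equal by the same lemma, so $\Phi$ is natural.
\end{proof}

\subsection{Recovering a 2-cell from its action}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The computad is operadic, so Lemma~\ref{lem:lift} applies to all of its data. Lift each generating 1-cell to $\cH$ as in the proof of that lemma. This determines lifts of the source and target of each generating 2-cell. The generating 2-cells then lift to invertible 2-cells by full faithfulness, and the equalities hold by faithfulness. We obtain a strict map $\cG\to\cH$, which is a section of the projection because it is so on generators. Write it as
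\[
f\mapsto(f,E_Vf,\theta^f),\qquad\phi\mapsto(\phi,E_V\phi).
\]
Its second component $E_V$ makes $V$ a model.

Let $x=(e,\dots,e)$, so that $Tx$ is an identity 1-cell. Suppose that $\phi,\psi\colon f\To g$ satisfy $(E_V\phi)_x=(E_V\psi)_x$. By~\eqref{eq:H2} there are 2-cells $(\tau,\phi)$ and $(\tau',\psi)$ between the same two squares,
\[
T(E_V\phi)_x\circ\theta^f_x=(b,f,\xi)\qquad\text{and}\qquad\theta^g_x=(b',g,\xi').
\]
By Theorem~\ref{thm:gurski}, $\tau=\tau'$. Writing $y$ for the common target of the squares, \eqref{eq:cell} gives
\[
\xi'\cdot\phi=y\tau\cdot\xi=\xi'\cdot\psi.
\]
Since $\xi'$ is invertible, $\phi=\psi$.
\end{proof}

\section{Proof of the biequivalences}\label{sec:proof}

From now on $\cG$ is one of the six Gray monoids generated by a pseudomonoid. The categories $W_k$, $\oW_k$ and $\bL$ have the same kind as the pseudomonoid.

\subsection{Determining the 2-cells}

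The object $1$ of $\bL$ is a pseudomonoid: $m$ is the list $12$, $u$ is the empty list, $\alpha$, $\lambda$ and $\rho$ are identities, and $c$, if present, is the crossing $21\to12$. This gives a strict map $Q\colon\cG\to\bL$. Since composition in $\bL$ is substitution,
\[
Q\phi=(E_{\oW_k}\phi)_{(1,\dots,k)}\qquad\text{for every 2-cell $\phi$ in }\cG(k,n).
\]

\begin{proposition}\label{prop:faithful}
$Q$ is faithful on each hom-category.
\end{proposition}

\begin{proof}
Let $\phi,\psi$ be parallel, with $Q\phi=Q\psi$. By~\eqref{eq:models} and Theorem~\ref{thm:classical}, $E_{W_k}\phi$ and $E_{W_k}\psi$ agree at $(1,\dots,k)$. Apply~\eqref{eq:models} to the strict functor $W_k\to V$ which sends every letter to $e$. This shows that $E_V\phi$ and $E_V\psi$ agree at $(e,\dots,e)$, so $\phi=\psi$ by Theorem~\ref{thm:complete}.
\end{proof}

\begin{proposition}\label{prop:thin}
In the five cases other than $\FSbr$, parallel 2-cells of $\cG$ are equal.
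\end{proposition}

\begin{proof}
For a naked or symmetric pseudomonoid, parallel 2-cells of $\bL$ are equal, since no letter is repeated. So Proposition~\ref{prop:faithful} settles four cases.

There remains a braided pseudomonoid in a braided Gray monoid. For a square $a=(b,f,\xi)$, let $|a|$ be the braid determined by $b$. This respects composition and tensor products, and $a\sim_\phi a'$ implies $|a|=|a'|$. So for any $\phi\colon f\To g$, condition~\eqref{eq:H2} gives
\begin{equation}\label{eq:braid}
|T(E_V\phi)_x|=|\theta^g_x|\circ|\theta^f_x|^{-1}.
\end{equation}
The squares $\theta^m_x$ and $\theta^u$ have trivial braids by construction. Hence, by~\eqref{eq:H1}, $|-|$ takes the monoidal product of $V$ to juxtaposition of braids. By~\eqref{eq:braid} it takes associators and unitors to trivial braids, and it takes $c_{x,y}$, for $x\colon p\to1$ and $y\colon q\to1$, to the inverse of the braid of $R_{p,q}$. Thus $|-|$ is a strict braided monoidal functor from $V$ to the category of braids, braided by negative crossings.

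It follows from~\eqref{eq:models} that, at $x=(e,\dots,e)$, the left side of~\eqref{eq:braid} consists of the mirror images of the braids in $Q\phi$, placed side by side. If $f=g$, the right side is trivial. Deleting the other strings shows that each braid in $Q\phi$ is trivial, so $\phi=\id$ by Proposition~\ref{prop:faithful}. As all 2-cells are invertible, the result follows.
\end{proof}

\begin{proposition}\label{prop:full}
For a braided pseudomonoid in a symmetric Gray monoid, $Q\colon\cG\to\Lbr$ is surjective on 1-cells and fully faithful on each hom-category.
\end{proposition}

\begin{proof}
Every 1-cell of $\Lbr$ has the form $Q(\tilde f\circ\tilde\sigma)$, and faithfulness is Proposition~\ref{prop:faithful}. For fullness we make two observations.

First, suppose $Qf=Qg$. Then $f$ and $g$ are equal in $\mathbf{S\Delta}$, so by Theorem~\ref{thm:monoids} they are joined by a 2-cell containing no commutators. The map $Q$ sends this 2-cell to an identity.

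Second, a 2-cell of $\Lbr$ consisting of one positive crossing is the image of a whiskered commutator $\tilde f\circ(\id\otimes c\otimes\id)\circ\tilde\sigma$, where $\sigma$ arranges the letters in the order of the target.

Any 2-cell $Qf\To Qg$ is a composite of single crossings and their inverses. Lift these by the second observation, and join the lifts to each other, and to $f$ and $g$, by the first.
\end{proof}

\subsection{Functoriality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we have maps
\[
\mathbf K\xrightarrow{\ J\ }\mathbf M\xleftarrow{\ P\ }\cG,
\]
both the identity on objects, where $J$ is a monoidal biequivalence of the appropriate kind, and $P$ is a strict map which is fully faithful on hom-categories. In the five locally discrete cases, take $J$ to be the identity and $P$ to be the quotient $\cG\to\pi_0\cG=\mathbf K$, using Proposition~\ref{prop:thin}. In the sixth, take $J$ to be the inclusion $\FSbr\to\Lbr$ and $P=Q$, using Proposition~\ref{prop:full}.

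On cells we have $PF=J$. For 1-cells and identity 2-cells this holds by definition. For the loop in Definition~\ref{def:F}, the map $Q$ sends associators and structural 2-cells to identities, and records one crossing, of the same sign and position, for each crossing removed. It therefore returns $(\sigma_1,\dots,\sigma_n)$. Since $P$ is fully faithful and $J$ is an equivalence on hom-categories, $F$ is an equivalence on hom-categories.

It remains to give $F$ its constraints. As for $J$, take the comparison 1-cells $Fk\otimes Fn\to F(k+n)$ and $0\to F0$ to be identities. Define every constraint 2-cell of $F$, whether for composition, the monoidal structure or the braiding, to be the unique 2-cell of the required type which $P$ sends to the corresponding constraint of $J$. Each axiom for a (braided, symmetric) monoidal homomorphism is an equation between parallel 2-cells of $\cG$. The strict map $P$ sends it to the same axiom for $J$, so it holds by faithfulness.
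\end{proof}

\appendix

\section{The sixth bicategory cannot be strict}\label{app:strict}

This appendix is not used in the proof. It explains why Definition~\ref{def:fsbr} departs from~\cite{Verdon}.

\begin{proposition}\label{prop:nostrict}
Let $\mathbf K$ be a strict 2-category whose underlying category is $\FS$ and whose 2-cells are all endomorphisms. Then $\mathbf K$ is not biequivalent, even as a bicategory, to the symmetric Gray monoid generated by a braided pseudomonoid.
\end{proposition}

\begin{proof}
Otherwise Proposition~\ref{prop:full} gives a biequivalence $G\colon\mathbf K\to\Lbr$. On $\pi_0$ it induces an equivalence $\FS\to\FS$. This preserves the terminal object and coproducts, so it fixes the objects $1$ and $2$, the function $\mu\colon2\to1$ and the transposition $s\colon2\to2$. Hence $G\id_2=\id_2$ and $Gs=s$, while $w=G\mu$ is one of the lists $12$ and $21$.

Bijections have only identity 2-cells in $\Lbr$. So the compositor $G_{s,s}$ and the unit constraint at $2$ are identities, and by the unit axiom so is $G_{\mu,\id}$. Since $\mu s=\mu$, the compositor $\omega=G_{\mu,s}$ has type $ws\To w$. As $\mathbf K$ is strict, the associativity axiom at $(\mu,s,s)$ reads
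\[
\omega\cdot\omega s=\id.
\]
The braid $\omega$ exchanges the two letters, so it is an odd element $d$ of $B_2\cong\mathbb Z$. The 2-cell $\omega s$ is the same braid with its letters renamed. Therefore $2d=0$, a contradiction.
\end{proof}

The compositors in~\cite[Section 5]{Verdon} are taken to contain no commutators, whereas any 2-cell $mR\To m$ must contain one. The associator of Definition~\ref{def:fsbr} records the resulting pure braid. Verdon's description of the hom-categories, and hence of which diagrams commute, is unaffected.

\end{document}
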